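# RADAR: Efficient Confidence Intervals via Radius-Adjusted Ranks for Transelliptical Graphical Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

The transelliptical model extends the Gaussian graphical model by allowing unknown marginal transformations and an unknown radial distribution. Existing inference for its edges uses Kendall's tau. This attains the $\sqrt n$ rate but not the Gaussian variance, and it can require more than three times as many samples. We show that in high dimensions the loss is avoidable. We propose RADAR, an estimator that uses only ranks, and prove that on sparse contrasts it agrees to first order with the sample correlation matrix of the unobserved Gaussian vectors underlying the data. It yields confidence intervals for entries of the latent precision matrix with the Gaussian efficient variance. For $p\ge n$, the sparsity requirement is $k\log p=o(\sqrt n)$, as in the Gaussian model. The logarithm of the radius need only be tight after centering, and no moments or smoothness are assumed. A matching lower bound holds at every Gaussian scale mixture, even if the mixing variables are observed. The construction rests on the fact that the ranks of three observations, compared across many coordinates, reveal the ratios of their radii.

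## 1 Introduction

Graphical models describe the dependence among many variables through the zeros of a precision matrix. When the data have skewed margins or dependent extremes, a standard replacement for the Gaussian model is the transelliptical model [Liu et al., 2012b]. We write $X\sim\mathsf{TE}(\Sigma,\xi;f_1,\dots,f_p)$ if

$$(f_1(X_1),\dots,f_p(X_p))^\top=\xi\,\Sigma^{1/2}U. \tag{1.1}$$

Here $\Sigma$ is a correlation matrix, $U$ is uniform on the unit sphere, the radius $\xi>0$ is independent of $U$, and the $f_j$ are strictly increasing. The graph is the support of $\Omega=\Sigma^{-1}$. Neither the $f_j$ nor the law of $\xi$ is known.

Barber and Kolar [2018] showed that an entry $\Omega_{ab}$ has an asymptotically normal estimator, ROCKET, when the columns of $\Omega$ are $k$-sparse and $k\log p=o(\sqrt n)$. They pointed out that their intervals lack the minimal-length property of the Gaussian intervals of Ren et al. [2015]. The gap is real. Already at $\Sigma=\mathbf I$, the variance of the Kendall's tau estimator under a Gaussian scale mixture exceeds the Gaussian variance by a factor between $\pi^2/9$ and $\pi^2/3$. This leaves a basic question about the model: how much accuracy must be given up for not knowing the margins and the radial law?

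Our main result is that, to first order and in high dimensions, none must be given up. Each observation has a latent Gaussian vector $Z_i\sim N(0,\Sigma)$ attached to it. From ranks alone we construct a matrix $\widehat\Sigma$ such that

$$u^\top\widehat\Sigma v=u^\top\widetilde\Sigma v+o_P(n^{-1/2})$$

for approximately sparse unit vectors $u,v$, where $\widetilde\Sigma$ is the sample correlation matrix of $Z_1,\dots,Z_n$. A version of this holds simultaneously over polynomially many pairs $(u,v)$. As a consequence, we obtain confidence intervals for $\Omega_{ab}$ of asymptotically minimal length, and Fisher's $z$-transform for partial correlations holds with its classical variance.

The dimension is what makes this possible. A transelliptical sample is distorted in two directions: each column by a transformation $f_j$, and each row by a radius. Ranking within columns removes the first distortion. Comparing these ranks across many columns identifies the second.

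### 1.1 Relationship To Literature

Rank-based estimation of graphical models at the Gaussian rate is due to Liu et al. [2012a,b] and Xue and Zou [2012], following Liu et al. [2009]. Spectral norm bounds were given by Mitra and Zhang [2014], Wegkamp and Zhao [2016] and Han and Liu [2017]. The inference procedures of Barber and Kolar [2018] and Gu et al. [2015] use Kendall's tau and inherit its variance.

Efficiency is well understood for Gaussian copulas of fixed dimension. Klaassen and Wellner [1997] proved that normal scores are efficient and that normal margins with unknown scales are least favorable; see also Hoff et al. [2014] and Segers et al. [2014]. Liu et al. [2012a] remarked that this result did not appear to extend to high dimensions. Mai et al. [2023] have since proved high-dimensional consistency of the normal score transformation. Outside the Gaussian copula, ordinary normal scores estimate the wrong matrix, and Karamikabir and Arashi [2026] name the extension beyond Gaussian copulas as their main open problem. For elliptical copulas, Derumigny and Fermanian [2022] study identification and estimation of the generator. We know of no earlier published efficient estimator when both the generator and the margins are unknown.

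When the margins are known, the norm of a high-dimensional observation reveals its radius [El Karoui, 2009]. This underlies methods based on spatial signs and Tyler's estimator [Goes et al., 2020; Feng, 2026]. Those methods are not invariant to marginal transformations, and they do not apply to (1.1).

Our last step, from $\widehat\Sigma$ to $\widehat\Omega$, is standard. It combines CLIME [Cai et al., 2011] with the debiasing of Janková and van de Geer [2015], who also studied efficiency in the Gaussian case [Janková and van de Geer, 2018]. The new contribution is the matrix $\widehat\Sigma$.

### 1.2 Notation

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_\infty$ for the largest absolute entry, and $\circ$ for the entrywise product. The basis vectors are $\mathbf e_a$, and $\Omega_a$ is column $a$ of $\Omega$. A data matrix $G$ has rows $G_i$ and columns $G^a$. Constants $c,C$ depend only on the bound $C_{\mathsf{cov}}$ of Assumption 3.1. We write $\mathrm{poly}(m)$ for a quantity bounded by $Cm^A$, where $A$ is an absolute constant. Limits are taken as $n\to\infty$, and all model parameters may depend on $n$.

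## 2 Preliminaries and method

**Latent Gaussian vectors.** For i.i.d. observations from (1.1), write

$$f_j(X_{ij})=r_iW_{ij},\qquad r_i=\xi_i/\sqrt p,\qquad W_i=\sqrt p\,\Sigma^{1/2}U_i .$$

Let $\chi_i$ have the chi distribution with $p$ degrees of freedom. We take the triples $(\xi_i,\chi_i,U_i)$ to be i.i.d., with $(\xi_i,\chi_i)$ independent of $U_i$. Then $Z_i=\chi_iW_i/\sqrt p\sim N(0,\Sigma)$. If the left side of (1.1) is a Gaussian scale mixture $RZ$, we may take $Z_i$ to be its actual Gaussian factor.

Let $\widetilde\Sigma$ be the uncentered sample correlation matrix of the $Z_i$. Its influence function is the matrix $\psi(z)$ with entries

$$\psi_{ab}(z)=z_az_b-\tfrac12\Sigma_{ab}(z_a^2+z_b^2).$$

We put $\bar\psi=n^{-1}\sum_i\psi(Z_i)$.

**Radii from ranks.** The following identity is the starting point of the method.

**Lemma 2.1.** *Let $g\sim N(0,\mathbf I_3)$ and $r_1,r_2,r_3>0$. Let $\theta_l$ be the angle at $r_l\mathbf e_l$ of the triangle with vertices $r_1\mathbf e_1,r_2\mathbf e_2,r_3\mathbf e_3$. Then $r_lg_l$ is the median of $r_1g_1,r_2g_2,r_3g_3$ with probability $\theta_l/\pi$, and*

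$$\cot\theta_l=r_l^2\,(r_1^2r_2^2+r_1^2r_3^2+r_2^2r_3^2)^{-1/2}.$$

*Proof.* The event occurs when the two edges at $r_l\mathbf e_l$ have inner products of opposite signs with $g$. This has probability $\theta_l/\pi$. The edges have inner product $r_l^2$, and their cross product has length $(r_1^2r_2^2+r_1^2r_3^2+r_2^2r_3^2)^{1/2}$. $\square$

Thus, by counting how often each of three rows is the median of a column, we can estimate the ratios of their radii without knowing any $f_j$.

**The cost of Kendall's tau.** Take $\Sigma=\mathbf I$ and a scale mixture $RZ$. Let $\theta$ be an angle of the triangle formed from three independent copies of $R$. By Lemma 2.1, the Hájek projection of Kendall's kernel has variance $\mathbb E(1-2\theta/\pi)^2$. So $\sin(\pi\widehat\tau/2)$ has asymptotic variance $\mathbb E(\pi-2\theta)^2$, whereas the Gaussian value is $1$; see Dengler [2010] for calculations of this kind. Since $\mathbb E\theta=\pi/3$ and $0<\theta<\pi/2$, this variance lies in $[\pi^2/9,\pi^2/3)$. It approaches the upper end for $t$ distributions as the degrees of freedom tend to zero.

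**Radius-adjusted scores.** Let $I$ be a finite set, $\lambda\in\mathbb R^I$ and $g\sim N(0,\mathbf I_I)$. For $y\in\mathbb R^I$ with distinct entries, define

$$s_\lambda(y)=\mathbb E\big[\,g\ \big|\ e^\lambda\circ g\text{ has the same ordering as }y\,\big].$$

For $\lambda=0$ these are the classical expected normal order statistics. Define also

$$\mu_\lambda(\rho)=\mathbb E\big\langle s_\lambda(e^\lambda\circ g),\,s_\lambda(e^\lambda\circ g')\big\rangle,$$

where the pairs $(g_i,g_i')$ are independent standard bivariate normal with correlation $\rho$. Both $s_\lambda$ and $\mu_\lambda$ are known functions, and both are zero when $I$ is empty.

### 2.1 RADAR: an efficient estimator

Split the sample into $\lfloor n/m\rfloor$ blocks of $m\ge12$ rows, discarding any remainder. Label the rows of a block $1,\dots,m$. Rows 1 and 2 serve only as references.

*Step 1: radii.* For $i\ge3$, let $\widehat\alpha_i$ be the fraction of columns $j$ in which $X_{ij}$ is the median of $X_{1j},X_{2j},X_{ij}$. Let $\widehat\beta_i$ be the fraction in which $X_{1j}$ is that median. Collect these in a vector $\widehat q\in[0,1]^{2(m-2)}$. For a generic $q=(\alpha_i,\beta_i)_{i\ge3}$, put

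$$\lambda_i(q)=\frac12\log\frac{\cot\pi\alpha_i}{\cot\pi\beta_i}.$$

By Lemma 2.1, $\lambda_i(\widehat q)$ estimates $\log(r_i/r_1)$.

*Step 2: weights.* Rows with extreme radii are dropped smoothly. Fix a $C^2$ function $\zeta:[0,1]\to[0,1]$ that equals 1 on $[\frac2m,\frac12-\frac2m]$, vanishes outside $[\frac1m,\frac12-\frac1m]$, and satisfies $|\zeta'|\le Cm$ and $|\zeta''|\le Cm^2$. For $I\subset\{3,\dots,m\}$, set

$$\omega_i(q)=\zeta(\alpha_i)\zeta(\beta_i),\qquad w_I(q)=\prod_{i\in I}\omega_i(q)\prod_{i\ge3,\ i\notin I}(1-\omega_i(q)).$$

The weights $w_I$ sum to one. Whenever $w_I(q)>0$, the vector $\lambda_I(q)$ is well defined and lies in $[-\log m,\log m]^I$.

*Step 3: correlations.* Omitting terms of weight zero, let

$$h_{ab}(q)=\sum_Iw_I(q)\big\langle s_{\lambda_I(q)}(X_{Ia}),s_{\lambda_I(q)}(X_{Ib})\big\rangle,\qquad \mu(\rho;q)=\sum_Iw_I(q)\,\mu_{\lambda_I(q)}(\rho).$$

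Sum over the blocks, each with its own $\widehat q$:

$$\widehat T_{ab}=\frac1n\sum_{\rm blocks}h_{ab}(\widehat q),\qquad \widehat M(\rho)=\frac1n\sum_{\rm blocks}\mu(\rho;\widehat q).$$

Set $\widehat\Sigma_{aa}=1$. For $a\ne b$, let $\widehat\Sigma_{ab}$ be the solution in $[-1,1]$ of

$$\widehat M(\rho)=\widehat T_{ab}, \tag{2.1}$$

or zero if there is no unique solution. Inverting $\widehat M$ plays the role that the sine transform plays for Kendall's tau.

*Step 4: precision matrix.* With $\tau=C_\tau\sqrt{\log(p)/n}$, let

$$\check\Omega_a\in\arg\min\{\|x\|_1:\|\widehat\Sigma x-\mathbf e_a\|_\infty\le\tau\},\qquad
\widehat\Omega_{ab}=(\check\Omega_a)_b+(\check\Omega_b)_a-\check\Omega_a^\top\widehat\Sigma\check\Omega_b .$$

For $a\ne b$, define

$$\sigma_{ab}^2=\Omega_{aa}\Omega_{bb}+(2+\Sigma_{ab}^2)\,\Omega_{ab}^2, \tag{2.2}$$

and let $\widehat\sigma_{ab}$ be its plug-in estimate. The confidence interval is $\widehat\Omega_{ab}\pm z_{\alpha/2}\widehat\sigma_{ab}/\sqrt n$.

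## 3 Main results

We make three assumptions.

**Assumption 3.1.** *The data are i.i.d. from (1.1), and $\lambda_{\max}(\Sigma)/\lambda_{\min}(\Sigma)\le C_{\mathsf{cov}}$.*

**Assumption 3.2.** *For an independent copy $\xi'$ of $\xi$, we have $\lim_{t\to\infty}\sup_n\mathbb P\{\xi>t\xi'\}=0$.*

**Assumption 3.3.** *The sparsity level $k\ge1$ and the block size $m$ satisfy*

$$k\log p=o\big(\min\{\sqrt n,\ p/\sqrt n\}\big),\qquad m\to\infty,\qquad m=(\log p)^{o(1)}.$$

Assumption 3.2 holds for the Gaussian copula and for $RZ$ with any fixed positive random variable $R$. In particular, it holds for every $t$ copula. It also allows radial laws with atoms and laws that are not scale mixtures. The block size can be chosen without reference to the radial law, for example $m=12+\lceil\log\log p\rceil$.

For $p\ge n$, the sparsity condition reads $k\log p=o(\sqrt n)$. Ren et al. [2015, Theorem 1] show that $k\log p=O(\sqrt n)$ is necessary for $\sqrt n$-consistent estimation of Gaussian precision entries when $p\ge k^\nu$ for some $\nu>2$.

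We now state our main result. Let $\mathcal B_k=\{u\in\mathbb R^p:\|u\|\le1,\ \|u\|_1\le\sqrt k\}$.

**Theorem 3.4 (Gaussian oracle).** *Suppose that Assumptions 3.1–3.3 hold. Let $\mathcal U\subset\mathcal B_k\times\mathcal B_k$ be a nonempty deterministic set with $\log|\mathcal U|=O(\log p)$. Then*

$$\max_{(u,v)\in\mathcal U}\big|u^\top(\widehat\Sigma-\widetilde\Sigma)v\big|=o_P\Big(\sqrt{\log(2|\mathcal U|)/n}\Big).$$

*The same holds with $\Sigma+\bar\psi$ in place of $\widetilde\Sigma$.*

This theorem does not require $\Omega$ to be sparse. For inference on $\Omega$ it has the following consequences.

**Theorem 3.5 (Efficient inference).** *Suppose that Assumptions 3.1–3.3 hold and that $C_\tau$ is a sufficiently large constant depending on $C_{\mathsf{cov}}$. Let $a\ne b$, and suppose that $\Omega_a$ and $\Omega_b$ are $k$-sparse.*

1. *We have $\widehat\Omega_{ab}-\Omega_{ab}=-\Omega_a^\top\bar\psi\,\Omega_b+o_P(n^{-1/2})$, and*
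$$\sqrt n\,(\widehat\Omega_{ab}-\Omega_{ab})/\widehat\sigma_{ab}\Rightarrow N(0,1).$$
2. *The partial correlation $\varrho_{ab}=-\Omega_{ab}/\sqrt{\Omega_{aa}\Omega_{bb}}$ and its plug-in estimate satisfy*
$$\sqrt n\,(\operatorname{artanh}\widehat\varrho_{ab}-\operatorname{artanh}\varrho_{ab})\Rightarrow N(0,1).$$
3. *If every column of $\Omega$ is $k$-sparse, then*
$$\max_{a\ne b}\sqrt n\,|\widehat\Omega_{ab}-\Omega_{ab}|/\widehat\sigma_{ab}\le(2+o_P(1))\sqrt{\log p}.$$

Both theorems hold along every sequence of models satisfying the assumptions. They are therefore uniform over all margins, over $\Sigma$, and over any tight family of laws of $\log(\xi/\xi')$.

The variance (2.2) is the Gaussian efficient variance for an entry of the inverse *correlation* matrix. It agrees with the familiar $\Omega_{aa}\Omega_{bb}+\Omega_{ab}^2$ for inverse covariances when $\Omega_{ab}=0$. The bound in part 3 has the same leading constant as the Gaussian Bonferroni bound.

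### 3.1 Optimality

The variance (2.2) cannot be reduced at any Gaussian scale mixture.

**Theorem 3.6.** *Let $\Sigma$ satisfy Assumption 3.1, let $\Omega_a,\Omega_b$ be $k$-sparse with $a\neq b$, and let $R$ be any positive random variable. There are transelliptical models $P_h$, $h\in\mathbb R$, with radius $R\chi_p$ and linear $f_j$, such that $P_0$ has latent correlation matrix $\Sigma$ and the following hold.*

1. *For bounded $h$ and large $n$, the precision matrix $\Omega^{(h)}$ has condition number at most $2C_{\mathsf{cov}}$, and its columns $a$ and $b$ are $2k$-sparse.*
2. *For every sequence of estimators $\omega_n$, even with access to $R_1,\dots,R_n$, and every $z>0$,*
$$\sup_{h_0}\liminf_{n}\sup_{|h|\le h_0}P_h\Big\{\sqrt n\,|\omega_n-\Omega^{(h)}_{ab}|>z\,\sigma_{ab}\Big\}\ge2(1-\Phi(z)).$$

Under Assumptions 3.2 and 3.3, RADAR attains this bound by Theorem 3.5. So no interval of fixed half-width $z\sigma_{ab}/\sqrt n$ with $z<z_{\alpha/2}$ has asymptotic coverage $1-\alpha$ over these neighborhoods.

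Some restriction on the radius is needed for a rank-based method to reach the bound. Let $\log R$ be uniform on $[0,n^3]$, and let $\log p=o(\sqrt n)$. With probability tending to one, all $|\log|Z_{ij}||$ are at most $\sqrt n$, while the $\log R_i$ are more than $2\sqrt n$ apart. The ranks are then determined by the $R_i$ and the signs of the $Z_{ij}$. Now take $\Sigma=\mathbf I+\rho(\mathbf e_1\mathbf e_2^\top+\mathbf e_2\mathbf e_1^\top)$. Two signs agree with probability $\frac12+\frac1\pi\arcsin\rho$, so their Fisher information at $\rho=0$ is $4/\pi^2$. The variance bound for rank-based estimators is thus at least $\pi^2/4$, although $\sigma_{12}^2=1$.

## 4 Main technical tools

### 4.1 Sketch of proof for main result

Define the matrix $H$ by $H_{ab}=\widehat T_{ab}-\widehat M(\Sigma_{ab})$. It is a sum over independent blocks. The core of the proof is the following finite-sample bound.

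**Theorem 4.1.** *Suppose that Assumption 3.1 holds and $12\le m\le\min\{n,p\}$. Let*

$$\delta_m=\mathbb P\{\xi^2>m\xi'^2/12\},\qquad \nu^2=\delta_m+m^{-1/3}\log^4m+k^2\,\mathrm{poly}(m)/p .$$

*Then for all $u,v\in\mathcal B_k$ and $\ell\ge2$,*

$$\|u^\top(H-\bar\psi)v\|_{L^\ell}\le C\Big(\nu\sqrt{\frac\ell n}+\frac{km\ell}n+\frac{k\,\mathrm{poly}(m)}p\Big).$$

The proof has two steps. First, suppose that the $W_i$ are exactly Gaussian and the radii are known. Each block then contributes an error with mean exactly zero, and we show that its variance is $o(m)$. This bound must not involve $k$, since $m$ grows slowly while $k$ may be close to $\sqrt n$. Second, we show that estimating the radii and replacing the Gaussian by the sphere cost only $\mathrm{poly}(m)/p$ in the mean of each entry. Theorem 3.4 then follows by inverting (2.1). The lemmas below are proved in Appendix A, and the theorems in Appendix B.

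### 4.2 Recovering a Gaussian vector from its ranks

Throughout this subsection, $|I|\le m$ and $\lambda\in[-\log m,\log m]^I$. Put

$$\varepsilon(g)=s_\lambda(e^\lambda\circ g)-g,\qquad \Delta_m=Cm^{1/3}\log^2m ,$$

with $C\ge1$ a large absolute constant.

**Lemma 4.2.** *For $g\sim N(0,\mathbf I_I)$, the following hold.*

1. *$(\mathbb E\|\varepsilon(g)\|^4)^{1/2}\le\Delta_m$.*
2. *$\mu_\lambda(\rho)=\sum_{d\ \rm odd}A_d\rho^d$, where $A_d\ge0$, $\sum_dA_d\le|I|$ and $A_1\ge|I|-2\Delta_m$.*
3. *$\|s_\lambda(y)\|^2\le m$. The first and second partial derivatives in $\lambda$ of $s_\lambda(y)$ and $\mu_\lambda(\rho)$ are $\mathrm{poly}(m)$, uniformly in $y$, $\lambda$ and $\rho\in[-1,1]$.*

The next lemma shows that errors in different columns do not accumulate. Let $G\in\mathbb R^{I\times p}$ have independent $N(0,\Sigma)$ rows.

**Lemma 4.3.** *Let $f:\mathbb R^I\to\mathbb R^I$ be measurable with at most polynomial growth and $\mathbb Ef(g)=0$. For $\|u\|,\|v\|\le1$,*

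$$\mathbb E\Big\|\sum_au_af(G^a)\Big\|^4\le C\,\mathbb E\|f(g)\|^4, \tag{4.1}$$

$$\mathbb E\Big(\sum_{a,b}u_av_b\big\langle f(G^a),\,G^b-\Sigma_{ab}G^a\big\rangle\Big)^2\le C\,\mathbb E\|f(g)\|^2. \tag{4.2}$$

**Lemma 4.4.** *Let $s_a=s_\lambda(e^\lambda\circ G^a)$ and*

$$D_{ab}=\langle s_a,s_b\rangle-\mu_\lambda(\Sigma_{ab})-\sum_{i\in I}\psi_{ab}(G_i).$$

*For $\|u\|,\|v\|\le1$, we have $\mathbb E\,u^\top Dv=0$ and $\mathbb E(u^\top Dv)^2\le C\Delta_m^2$.*

### 4.3 The effect of estimating the radii

Consider one block and condition on its radii $r$. Let $W$ be its $m\times p$ matrix of directions, and let $G$ be an $m\times p$ matrix with independent $N(0,\Sigma)$ rows. Let $q=q(r)$ be the vector of Gaussian median probabilities, given by Lemma 2.1, that $\widehat q$ estimates.

**Lemma 4.5.** *If $F$ is a function of at most four columns, then*

$$|\mathbb EF(W)-\mathbb EF(G)|\le\frac{Cm}p\,\|F(G)\|_{L^2}.$$

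**Lemma 4.6.** *We have $\mathbb E\|\widehat q-q\|^2\le\mathrm{poly}(m)/p$. Suppose that $F(W;q')$ depends on $W$ through at most two columns, is $C^2$ in $q'\in[0,1]^{2(m-2)}$, and is bounded by $\mathrm{poly}(m)$ together with its first two derivatives in $q'$. Then*

$$|\mathbb EF(W;\widehat q)-\mathbb EF(G;q)|\le\mathrm{poly}(m)/p .$$

The rate $1/p$, rather than $1/\sqrt p$, comes from a symmetry: the position of a median does not change when all three values change sign.

## 5 Discussion

In high dimensions, the transelliptical model permits inference on an edge with the same sparsity requirement and the same asymptotic variance as the Gaussian model. The estimator achieves this without estimating the marginal transformations or the radial law.

RADAR can be approximated in polynomial time by Monte Carlo integration. Each ordering has probability at least $m^{-2m}/m!$ for the relevant $\lambda$, and $m\log m=o(\log p)$. Hence the numbers of subsets and orderings, and the reciprocals of these probabilities, are all $p^{o(1)}$. Entrywise numerical errors of order $1/n$ in $\widehat\Sigma$ do not affect the theorems.

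Two limitations remain. First, the guarantees are asymptotic. Our bounds improve slowly with $m$, and we have not evaluated the estimator numerically. Second, we need $p$ to be of larger order than $k\sqrt n\log p$, because of the bias in Lemma 4.6. We do not determine whether the Gaussian bound is attainable when $p$ grows more slowly.

## A Proofs of lemmas

### A.1 Preliminaries

Since $\Sigma$ has unit diagonal, Assumption 3.1 gives

$$\|\Sigma\|,\|\Omega\|\le C_{\mathsf{cov}},\qquad \sum_b\Sigma_{ab}^2\le C_{\mathsf{cov}}^2,\qquad |\Sigma_{ab}|\le1-1/C_{\mathsf{cov}}\quad(a\ne b).$$

We use four standard facts.

- *Mehler's formula.* Let $f^{(d)}$ be the degree-$d$ Hermite component of $f$. If $g,g'$ are standard Gaussian vectors with cross-covariance $\rho\mathbf I$, then $\mathbb E[f(g')\mid g]=\sum_d\rho^df^{(d)}(g)$. Also, $\mathbb E\|\nabla f^{(d)}\|^2=d\,\mathbb E(f^{(d)})^2$.
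- *Poincaré's inequality.* $\operatorname{Var}f(g)\le\mathbb E\|\nabla f(g)\|^2$.
- *Schur's bound.* If $P,Q\succeq0$, then $P\circ Q\succeq0$ and $\|P\circ Q\|\le\|P\|\max_aQ_{aa}$.
- *Bernstein's inequality.* If $Y_1,\dots,Y_N$ are independent and centered, with $\log\mathbb Ee^{\theta Y_t}\le V\theta^2$ for $|\theta|\le1/B$, then $\|\sum_tY_t\|_{L^\ell}\le C(\sqrt{NV\ell}+B\ell)$ for $\ell\ge2$.

For $\|u\|,\|v\|\le1$, we can write

$$u^\top\psi(z)v=(u^\top z)(v^\top z)-\tfrac12\sum_j\big[u_j(\Sigma v)_j+v_j(\Sigma u)_j\big]z_j^2 .$$

The coefficients of the $z_j^2$ have bounded $\ell_1$ norm. Hence $u^\top\psi(Z_i)v$ is centered with subexponential norm at most $C$, and

$$\|u^\top\bar\psi v\|_{L^\ell}\le C(\sqrt{\ell/n}+\ell/n). \tag{A.1}$$

### A.2 Proof of Lemma 4.2

Let $\Pi$ be the ordering of $e^\lambda\circ g$, so that $s_\lambda(e^\lambda\circ g)=\mathbb E[g\mid\Pi]$.

*Part 1.* We first consider the order statistics $g_{(t)}$ of $N$ independent standard normals. Let $\Lambda$ be the logistic distribution function. The map $\Phi^{-1}(\Lambda(\cdot))$ is Lipschitz, because $\Phi(1-\Phi)/\Phi'$ is bounded. Moreover, $g_{(t)}=\Phi^{-1}(\Lambda(L_t))$, where $L_t$ is distributed as the difference of the logarithms of independent gamma variables with shapes $t$ and $N+1-t$.

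The logarithm of a gamma variable with shape $t\ge1$ has variance $\sum_{j\ge0}(t+j)^{-2}\le C/t$ and fourth cumulant $6\sum_{j\ge0}(t+j)^{-4}\le C/t^3$. With $z_{N,t}=\Phi^{-1}(\Lambda(\mathbb EL_t))$, we obtain

$$\Big\|\sum_t(g_{(t)}-z_{N,t})^2\Big\|_{L^2}\le C\sum_t\Big(\frac1t+\frac1{N+1-t}\Big)\le C\log(eN). \tag{A.2}$$

Now divide $[-\log m,\log m]$ into at most $3m^{1/3}\log m$ intervals of length at most $m^{-1/3}$. Group the indices $i\in I$ according to the interval containing $\lambda_i$. For a group $B$ whose interval has left endpoint $b$, let $y_i=e^{\lambda_i-b}g_i$. Set $\widetilde g_i=z_{|B|,t}$ when $y_i$ has rank $t$ within $B$. Then $\widetilde g$ is a function of $\Pi$.

Sorting is 1-Lipschitz in the Euclidean norm, and $\|y_B-g_B\|\le2m^{-1/3}\|g_B\|$. Therefore

$$\|g_B-\widetilde g_B\|\le\|g_B-y_B\|+\|\mathrm{sort}(y_B)-z_{|B|}\|\le4m^{-1/3}\|g_B\|+\|\mathrm{sort}(g_B)-z_{|B|}\|.$$

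Squaring, summing over groups and using (A.2) gives $(\mathbb E\|g-\widetilde g\|^4)^{1/2}\le Cm^{1/3}\log^2m$. Finally, $\varepsilon(g)=\mathbb E[g-\widetilde g\mid\Pi]-(g-\widetilde g)$, and Jensen's inequality proves part 1.

*Part 2.* The function $g\mapsto\mathbb E[g\mid\Pi]$ is odd. Mehler's formula gives the expansion, with $A_d$ the squared $L^2$ norm of its degree-$d$ component. Conditional expectation is an orthogonal projection, so $\sum_dA_d=|I|-\mathbb E\|\varepsilon\|^2$. Its components of degree $d\ge3$ are those of $\varepsilon$, so $\sum_{d\ge3}A_d\le\mathbb E\|\varepsilon\|^2\le\Delta_m$. Part 2 follows.

*Part 3.* The ordering $\Pi$ depends only on $g/\|g\|$, so it is independent of $\|g\|$. Thus $\|\mathbb E[g\mid\Pi]\|^2\le|I|$, and every conditional moment of fixed degree is $\mathrm{poly}(m)$.

Each ordering is a fixed cone for the vector $e^\lambda\circ g$. Differentiating the density of this vector gives, for any polynomial $P$,

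$$\partial_{\lambda_l}\mathbb E[P(g)\mid\Pi]=-\mathbb E[g_l\,\partial_lP(g)\mid\Pi]+\operatorname{Cov}(P(g),g_l^2\mid\Pi).$$

Applying this twice bounds the derivatives of $s_\lambda$.

Next, $\mu_\lambda(\rho)$ is the sum of $\langle s_\lambda(\Pi),s_\lambda(\Pi')\rangle$ over pairs of orderings, weighted by their probabilities. For $|\rho|<1$, the log density of $(e^\lambda\circ g,e^\lambda\circ g')$ has first derivative $Q_l-2$ and second derivative $-2Q_l$ in $\lambda_l$, where $Q_l\sim\chi_2^2$. Its mixed derivatives vanish. For $|\rho|=1$ the same holds with $Q_l-1$ and $Q_l\sim\chi_1^2$. So the first and second partial derivatives of these probabilities have absolute sum at most $C$. The product rule completes the proof. $\square$

### A.3 Proof of Lemma 4.3

*Proof of (4.1).* It suffices to prove the bound for scalar-valued $f$. The vector case follows by applying it to $\langle\gamma,f\rangle$ and averaging over a standard Gaussian $\gamma$, since $\mathbb E\langle\gamma,x\rangle^4=3\|x\|^4$.

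We use the decomposition from the proof of Barber and Kolar [2018, Lemma 4.5]. Write $\Sigma=\sigma^2\mathbf I+BB^\top$ with $\sigma^2=\lambda_{\min}(\Sigma)$. Write $G=\sigma N+V$ with $V=N'B^\top$, where $N,N'$ are independent standard Gaussian matrices. Let $\bar f(x)=\mathbb Ef(x+\sigma g)$. Then

$$\sum_au_af(G^a)=\sum_au_a\big[f(G^a)-\bar f(V^a)\big]+F(N'),\qquad F(N')=\sum_au_a\bar f(V^a).$$

Given $N'$, the terms of the first sum are independent and centered. Its fourth moment is therefore at most $3(\sum_a4u_a^2\|f\|_{L^4}^2)^2\le48\|f\|_{L^4}^4$.

For the second sum, $\nabla\bar f(x)=\sigma^{-1}\mathbb E[g\,f(x+\sigma g)]$. Bessel's inequality gives $\|\nabla\bar f(x)\|^2\le\sigma^{-2}\mathbb Ef(x+\sigma g)^2$. Hence

$$\|\nabla F\|^2\le C_{\mathsf{cov}}\sum_au_a^2\,\mathbb E[f(G^a)^2\mid N'],$$

and $y:=(\mathbb E\|\nabla F\|^4)^{1/2}\le C_{\mathsf{cov}}\|f\|_{L^4}^2$. Let $x=\|F\|_{L^4}^2$. Since $\mathbb EF=0$, Poincaré's inequality applied to $F$ and to $F^2$ gives $x^2\le y^2+4xy$. So $x\le5y$, which proves (4.1).

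*Proof of (4.2).* Let $\bar v=\Sigma v$ and $K^a=Gv-\bar v_aG^a$. The sum in (4.2) equals $L=\sum_au_a\langle f(G^a),K^a\rangle$. The vector $K^a$ is independent of $G^a$, so $L$ is continuous in $f\in L^2$. We may therefore assume that $f$ is a polynomial.

Within each row, define

$$\Gamma_{ac}=\operatorname{Cov}(K^a_i,K^c_i),\qquad \kappa_{ac}=\operatorname{Cov}(K^a_i,G^c_i)=\bar v_c-\Sigma_{ac}\bar v_a .$$

Then $\Gamma\succeq0$, $\Gamma_{aa}\le v^\top\Sigma v\le C$ and $\kappa_{aa}=0$. Two Gaussian integrations by parts give

$$\mathbb E\langle f(G^a),K^a\rangle\langle f(G^c),K^c\rangle=\Gamma_{ac}\,\mathbb E\langle f(G^a),f(G^c)\rangle+\kappa_{ac}\kappa_{ca}\sum_{i,l}\mathbb E\,\partial_lf_i(G^a)\,\partial_if_l(G^c).$$

Let $a_d=\mathbb E\|f^{(d)}\|^2$ and $b_d=\sum_{i,l}\mathbb E\,\partial_lf_i^{(d)}\partial_if_l^{(d)}$. By Cauchy–Schwarz, $|b_d|\le d\,a_d$. Mehler's formula yields

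$$\mathbb EL^2=\sum_{d\ge1}a_d\sum_{a,c}u_au_c\Gamma_{ac}\Sigma_{ac}^d+\sum_{d\ge1}b_d\sum_{a\ne c}u_au_c\kappa_{ac}\kappa_{ca}\Sigma_{ac}^{d-1}.$$

By Schur's bound, the first inner sum is at most $\|\Sigma\|\max_a\Gamma_{aa}\le C$. For the second, $d|\Sigma_{ac}|^{d-1}\le(1-|\Sigma_{ac}|)^{-1}\le C_{\mathsf{cov}}$ when $a\ne c$. Also,

$$|\kappa_{ac}\kappa_{ca}|\le2|\bar v_a\bar v_c|+|\Sigma_{ac}|(\bar v_a^2+\bar v_c^2),$$

so that

$$\sum_{a,c}|u_au_c\kappa_{ac}\kappa_{ca}|\le2\Big(\sum_a|u_a\bar v_a|\Big)^2+2\sum_a|u_a|\bar v_a^2\sum_c|u_c\Sigma_{ac}|\le C.$$

Thus $\mathbb EL^2\le C\sum_da_d$. $\square$

### A.4 Proof of Lemma 4.4

The mean is zero by the definition of $\mu_\lambda$. Put $\varepsilon_a=\varepsilon(G^a)=s_a-G^a$, and define

$$L_{ab}=\langle\varepsilon_a,G^b-\Sigma_{ab}G^a\rangle,\qquad \gamma_a=\|s_a\|^2-|I|-\|\varepsilon_a\|^2 .$$

Expand $\langle s_a,s_b\rangle$ and use $2\langle\varepsilon_a,G^a\rangle=\|s_a\|^2-\|G^a\|^2-\|\varepsilon_a\|^2$. This gives

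$$\langle s_a,s_b\rangle-\sum_{i\in I}\psi_{ab}(G_i)-|I|\Sigma_{ab}=L_{ab}+L_{ba}+\langle\varepsilon_a,\varepsilon_b\rangle+\tfrac12\Sigma_{ab}(\gamma_a+\gamma_b).$$

The entry $D_{ab}$ is the centered version of the left side. So it suffices to bound the $L^2$ norm of each term on the right after multiplying by $u_av_b$ and summing.

The first two terms contribute at most $C\Delta_m^{1/2}$, by (4.2) and Lemma 4.2. The third equals $\langle\sum_au_a\varepsilon_a,\sum_bv_b\varepsilon_b\rangle$ and contributes at most $C\Delta_m$, by (4.1).

For the last term, let $\Pi_a$ be the ordering of $e^\lambda\circ G^a$. Since $\mathbb E[\|G^a\|^2\mid\Pi_a]=|I|$, we have

$$\gamma_a=-\mathbb E[\|\varepsilon_a\|^2\mid\Pi_a]-\|\varepsilon_a\|^2 ,$$

and so $\|\gamma_a\|_{L^2}\le2\Delta_m$. The coefficient of $\gamma_a$ is $\frac12[u_a(\Sigma v)_a+v_a(\Sigma u)_a]$, and these coefficients have bounded $\ell_1$ norm. $\square$

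### A.5 Proof of Lemma 4.5

This is a version of the comparison of Diaconis and Freedman [1987]. By rotation invariance, $F(W)$ is a function of the first four coordinates of each of $m$ independent uniform points on the sphere of radius $\sqrt p$. The variable $F(G)$ is the same function of standard Gaussian vectors. For one row, the ratio of the two densities on $\mathbb R^4$ is

$$J(x)=(1-2/p)(1-4/p)\,(1-\|x\|^2/p)_+^{(p-6)/2}\,e^{\|x\|^2/2}.$$

The inequality $\log(1-t)\le-t$ shows that $J\le e^3$. A Taylor expansion gives $|J(x)-1|\le C(1+\|x\|^4)/p$ for $\|x\|^2\le\sqrt p$. Since $J$ is bounded, the same estimate holds for all other $x$.

Under the Gaussian law, then, $\mathbb E(J-1)^2\le C/p^2$. The product of the $m$ ratios has mean one and variance at most $(1+C/p^2)^m-1\le Cm/p^2$. The lemma follows by Cauchy–Schwarz. $\square$

### A.6 Proof of Lemma 4.6

Each coordinate of $\widehat q-q$ has the form $p^{-1}\sum_j\phi_l(W^j)$. Here $|\phi_l|\le1$, the Gaussian mean of $\phi_l$ is zero, and $\phi_l$ is even. So $\phi_l$ has no Hermite components of degree below two. Mehler's formula and Lemma 4.5 give

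$$|\mathbb E\phi_l(W^j)\phi_l(W^{j'})|\le\Sigma_{jj'}^2+Cm/p .$$

Averaging over $j,j'$ and summing over $l$ proves the first claim.

Suppose that $F$ depends on columns $a$ and $b$. Taylor's theorem and the first claim give

$$\mathbb EF(W;\widehat q)=\mathbb EF(W;q)+\sum_l\frac1p\sum_j\mathbb E\big[\partial_lF(W;q)\,\phi_l(W^j)\big]+O(\mathrm{poly}(m)/p).$$

Each expectation on the right involves at most three columns. By Lemma 4.5, we may replace $W$ by $G$ at a total cost of $\mathrm{poly}(m)/p$.

Write $G^j=\eta_jg+(1-\eta_j^2)^{1/2}g'$, where $g$ and $g'$ are standard Gaussian, $g$ is a linear combination of $G^a$ and $G^b$, and $g'$ is independent of both columns. Assumption 3.1 gives $\eta_j^2\le C(\Sigma_{aj}^2+\Sigma_{bj}^2)$, so $\sum_j\eta_j^2\le C$. By Mehler's formula,

$$\big\|\mathbb E[\phi_l(G^j)\mid G^a,G^b]\big\|_{L^2}\le\eta_j^2 .$$

The double sum is therefore at most $\mathrm{poly}(m)/p$ in absolute value. $\square$

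## B Proofs of main results

### B.1 Proof of Theorem 4.1

Consider one block. Write $F_{ab}(W;q')=h_{ab}(q')-\mu(\Sigma_{ab};q')$. Given $r$, this depends on $W$ only through the orderings of $r\circ W^a$ and $r\circ W^b$. By Lemma 4.2, $|F_{ab}|\le2m$.

The function $\lambda_i$ is smooth near the support of $\omega_i$, and its first two derivatives there are $O(m^2)$. The first and second partial derivatives of the weights $w_I$ have absolute sum $O(m^2)$ over $I$. With part 3 of Lemma 4.2, this shows that $F_{ab}$ satisfies the hypotheses of Lemma 4.6. Put

$$Y=u^\top\Big(F(W;\widehat q)-\sum_{i\le m}\psi(Z_i)\Big)v .$$

**Weights.** Let $K=m/12$. With probability at least $1-6\delta_m$, all ratios among $r_1^2,r_2^2,r_i^2$ are at most $K$. On this event, the cotangents in Lemma 2.1 lie in $[1/(\sqrt3K),K/\sqrt3]$. So both $\theta_l$ and $\pi/2-\theta_l$ are at least $\arctan(1/(\sqrt3K))\ge\pi/(6K)=2\pi/m$. Hence

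$$\mathbb E\,\omega_i(q)\ge1-6\delta_m. \tag{B.1}$$

**Mean.** If $w_I(q)>0$, then $\lambda_i(q)=\log(r_i/r_1)$ for all $i\in I$, by Lemma 2.1. Therefore $\mathbb E[F_{ab}(G;q)\mid r]=0$. Lemma 4.6 and $\|u\|_1\|v\|_1\le k$ give

$$|\mathbb EY|\le k\,\mathrm{poly}(m)/p. \tag{B.2}$$

**Variance.** We make three replacements.

First, replacing $\widehat q$ by $q$ changes $Y$ by at most $k\,\mathrm{poly}(m)/\sqrt p$ in $L^2$, by the first claim of Lemma 4.6.

Second, $\psi(Z_i)=(\chi_i^2/p)\psi(W_i)$, where $\chi_i$ is independent of $W_i$. Jensen's inequality gives $\|u^\top\psi(W_i)v\|_{L^2}\le\|u^\top\psi(Z_i)v\|_{L^2}\le C$. So replacing every $\psi(Z_i)$ by $\psi(W_i)$ costs at most $Cm/\sqrt p$ in $L^2$.

Third, put $E(W)=F(W;q)-\sum_{i\le m}\psi(W_i)$ and condition on $r$. Expand $(u^\top Ev)^2$ into products $E_{ab}E_{cd}$. Each involves at most four columns and has Gaussian $L^2$ norm at most $Cm^2$. By Lemma 4.5, replacing $W$ by $G$ changes the second moment by at most $Ck^2m^3/p$.

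Now let $D^I$ be the matrix of Lemma 4.4 for the set $I$ and the vector $\lambda_I(q)$. Then

$$E(G)=\sum_Iw_I(q)\Big(D^I-\sum_{i\le m,\ i\notin I}\psi(G_i)\Big).$$

By convexity and Lemma 4.4,

$$\mathbb E[(u^\top E(G)v)^2\mid r]\le C\sum_Iw_I(q)\big(\Delta_m^2+m-|I|\big)=C\Big(\Delta_m^2+2+\sum_{i\ge3}(1-\omega_i(q))\Big).$$

Averaging over $r$ with (B.1), and adding the three replacement errors, we obtain

$$\mathbb EY^2\le Cm\nu^2. \tag{B.3}$$

**Exponential moments.** Write $\bar Y=Y-\mathbb EY=Y_1+Y_2$, where $Y_2=-\sum_{i\le m}u^\top\psi(Z_i)v$. Then $|Y_1|\le4km$. By Appendix A.1, $\mathbb E\exp(c|Y_2|/\sqrt m)\le2$ for a small enough $c$.

Take $|\theta|\le c/(20km)$, and split according to whether $|Y_2|\le km$. On that event, $e^{|\theta\bar Y|}\le C$. Off it, $|\bar Y|\le5|Y_2|$. Hence

$$\mathbb E\big[\bar Y^2e^{|\theta\bar Y|}\big]\le C\,\mathbb EY^2+25\,\mathbb E\big[Y_2^2e^{c|Y_2|/(4\sqrt m)};\,|Y_2|>km\big]\le C\,\mathbb EY^2+Cme^{-ck\sqrt m/2}\le Cm\nu^2,$$

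where we used (B.3) and $m\nu^2\ge1$. Since $e^x\le1+x+x^2e^{|x|}$, it follows that $\log\mathbb Ee^{\theta\bar Y}\le Cm\nu^2\theta^2$.

Apply Bernstein's inequality to the independent blocks, add the means (B.2), and divide by $n$. The discarded rows, fewer than $m$ in number, contribute at most $Cm\ell/n$ to $u^\top\bar\psi v$ in $L^\ell$. This proves the theorem. $\square$

### B.2 Proof of Theorem 3.4

Assumption 3.2 gives $\delta_m\to0$. Assumption 3.3 gives $\mathrm{poly}(m)=o(\sqrt{\log p})$ and $k^2\log^2p=o(p)$. So $\nu\to0$, and for $2\le\ell=O(\log p)$, Theorem 4.1 and (A.1) yield

$$\|u^\top(H-\bar\psi)v\|_{L^\ell}=o(\sqrt{\ell/n}),\qquad \|u^\top Hv\|_{L^\ell}\le C\sqrt{\ell/n}, \tag{B.4}$$

uniformly over $u,v\in\mathcal B_k$. This includes basis vectors. Since $\psi_{aa}=0$, we have $\|H_{aa}\|_{L^\ell}=o(\sqrt{\ell/n})$. Taking $\ell\asymp\log p$ gives $\|H\|_\infty=O_P(\sqrt{\log(p)/n})$.

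**The function $\widehat M$ is nearly the identity.** By Lemma 4.2, $\widehat M(\rho)=\sum_{d\ \rm odd}M_d\rho^d$, with $M_d\ge0$ and $\sum_dM_d\le1$. Let $\eta=1-M_1\ge0$. The same lemma gives

$$M_1\ge\frac1n\sum_{\rm blocks}\Big(\sum_{i\ge3}\omega_i(\widehat q)-2\Delta_m\Big).$$

By (B.1) and Lemma 4.6, $\mathbb E\,\omega_i(\widehat q)\ge1-6\delta_m-\mathrm{poly}(m)/\sqrt p$. Thus $\mathbb E\eta\to0$.

**Inversion.** With probability tending to one, $\eta\le1/2$ and $\|H\|_\infty\le1/(4C_{\mathsf{cov}})$. We work on this event. Then $\widehat M'\ge1/2$ on $(-1,1)$. For $|\rho|\le1-1/(2C_{\mathsf{cov}})$, we also have $0\le\widehat M'(\rho)-M_1\le C\eta\rho^2$.

For $a\ne b$, equation (2.1) therefore has a unique solution, which lies within $2|H_{ab}|$ of $\Sigma_{ab}$. The mean value theorem gives

$$\Big|\widehat\Sigma_{ab}-\Sigma_{ab}-\frac{H_{ab}}{1-\eta}\Big|\le C\eta\big(\Sigma_{ab}^2|H_{ab}|+|H_{ab}|^3\big).$$

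On the diagonal, the left side is at most $2|H_{aa}|$. Consequently,

$$
\begin{aligned}
|u^\top(\widehat\Sigma-\Sigma-\bar\psi)v|\le{}&|u^\top(H-\bar\psi)v|+2\sum_a|u_av_a||H_{aa}|\\
&+2\eta\,|u^\top Hv|+C\eta\sum_{a,b}|u_av_b|\Sigma_{ab}^2|H_{ab}|+Ck\|H\|_\infty^3 .
\end{aligned}
$$

We have $\sum_a|u_av_a|\le1$, and $\sum_{a,b}|u_av_b|\Sigma_{ab}^2\le\|\Sigma\circ\Sigma\|\le C$. Take $\ell=\max\{2,\log|\mathcal U|\}$. By (B.4), the first two terms have $L^\ell$ norm $o(\sqrt{\ell/n})$, and the two factors multiplying $\eta$ have $L^\ell$ norm $O(\sqrt{\ell/n})$. Taking the maximum over $\mathcal U$ increases these norms by a factor of at most $|\mathcal U|^{1/\ell}\le e$. Since $\eta=o_P(1)$, and the last term is $o_P(n^{-1/2})$, this proves the statement with $\Sigma+\bar\psi$.

Finally, $\|n^{-1}\sum_iZ_iZ_i^\top-\Sigma\|_\infty=O_P(\sqrt{\log(p)/n})$. An entrywise Taylor expansion gives $\|\widetilde\Sigma-\Sigma-\bar\psi\|_\infty=O_P(\log(p)/n)$. On $\mathcal B_k\times\mathcal B_k$ this contributes $O_P(k\log(p)/n)=o_P(n^{-1/2})$. $\square$

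### B.3 Proof of Theorem 3.5

Put $E=\widehat\Sigma-\Sigma$. If $\Omega_c$ is $k$-sparse, then $\Omega_c/C_{\mathsf{cov}}\in\mathcal B_k$. By Theorem 3.4 and (A.1), for large $C_\tau$, with probability tending to one,

$$\|E\|_\infty\le\tau\qquad\text{and}\qquad\|E\Omega_c\|_\infty\le\tau\ \text{ for every $k$-sparse column }\Omega_c .$$

We work on this event. Each such $\Omega_c$ is feasible in Step 4. So $x_c=\check\Omega_c-\Omega_c$ satisfies $\|x_c\|_1\le2\sqrt k\|x_c\|$ and $\|\widehat\Sigma x_c\|_\infty\le2\tau$. It follows that

$$\|x_c\|^2/C_{\mathsf{cov}}\le x_c^\top\Sigma x_c\le2\tau\|x_c\|_1+4k\tau\|x_c\|^2 .$$

Since $k\tau\to0$, we conclude that $\|x_c\|_1\le Ck\tau$. Expanding the definition of $\widehat\Omega_{ab}$ gives

$$\widehat\Omega_{ab}-\Omega_{ab}=-\Omega_a^\top E\Omega_b-x_a^\top E\Omega_b-x_b^\top E\Omega_a-x_a^\top\widehat\Sigma x_b .$$

The last three terms are $O(k\tau^2)=o(n^{-1/2})$, uniformly over sparse columns. Theorem 3.4 with a single pair now gives the expansion in part 1. The same argument applies when $a=b$.

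Let $A=\Omega_a^\top Z$ and $B=\Omega_b^\top Z$. The influence function is

$$-\Omega_a^\top\psi(Z)\Omega_b=-AB+\tfrac12\Omega_{ab}(Z_a^2+Z_b^2). \tag{B.5}$$

For $a\ne b$, the variable $B$ is independent of $Z_a$, and $A$ is independent of $Z_b$. So $AB$ is uncorrelated with $Z_a^2$ and $Z_b^2$. Also, $\operatorname{Var}(AB)=\Omega_{aa}\Omega_{bb}+\Omega_{ab}^2$ and $\operatorname{Var}(Z_a^2+Z_b^2)=4(1+\Sigma_{ab}^2)$. Hence (B.5) has variance $\sigma_{ab}^2\ge1$. Its third absolute moment is bounded and $\widehat\sigma_{ab}$ is consistent, so Lyapunov's theorem proves part 1.

For part 2, standardize $A$ and $B$ to $\bar A$ and $\bar B$, which have correlation $-\varrho_{ab}$. By the delta method, $\widehat\varrho_{ab}$ has influence function $\bar A\bar B+\frac12\varrho_{ab}(\bar A^2+\bar B^2)$, whose variance is $(1-\varrho_{ab}^2)^2$. Since $|\varrho_{ab}|$ is bounded away from one, part 2 follows.

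For part 3, apply Theorem 3.4 to all pairs of columns. The remainders are then uniformly $o_P(\sqrt{\log(p)/n})$. The variable (B.5) is a centered Gaussian quadratic form with bounded eigenvalues. So the absolute value of its sample mean exceeds $\sigma_{ab}\sqrt{2t/n}+Ct/n$ with probability at most $2e^{-t}$ [Boucheron et al., 2013, Example 2.12]. Take $t=2\log p+\log\log p$ and a union bound. The estimates $\widehat\sigma_{ab}$ are uniformly consistent, which completes the proof. $\square$

### B.4 Proof of Theorem 3.6

As in Klaassen and Wellner [1997], the least favorable direction changes only the Gaussian covariance matrix. Write (B.5) as $Z^\top QZ$, where

$$Q=-\tfrac12(\Omega_a\Omega_b^\top+\Omega_b\Omega_a^\top)+\tfrac12\Omega_{ab}(\mathbf e_a\mathbf e_a^\top+\mathbf e_b\mathbf e_b^\top).$$

This matrix has rank at most four and bounded norm. It satisfies $\operatorname{tr}(Q\Sigma)=0$ and $2\operatorname{tr}(Q\Sigma Q\Sigma)=\sigma_{ab}^2$.

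Let $t=h/(\sigma_{ab}\sqrt n)$ and $K_t=\Omega-2tQ$, which is positive definite for bounded $h$ and large $n$. Under $P_h$, let $X_i=R_iZ_i$ with $Z_i\sim N(0,K_t^{-1})$ independent of $R_i$. This is a transelliptical model with linear $f_j$ and

$$\Omega^{(h)}_{ij}=(K_t)_{ij}\sqrt{(K_t^{-1})_{ii}(K_t^{-1})_{jj}} .$$

Columns $a$ and $b$ of $Q$ are supported on the union of the supports of $\Omega_a$ and $\Omega_b$. Together with $\|K_t^{-1}-\Sigma-2t\Sigma Q\Sigma\|=O(t^2)$, this proves part 1. The same expansion gives

$$\Omega^{(h)}_{ab}-\Omega_{ab}=t\big\{-2Q_{ab}+\Omega_{ab}[(\Sigma Q\Sigma)_{aa}+(\Sigma Q\Sigma)_{bb}]\big\}+O(t^2)=t\sigma_{ab}^2+O(t^2).$$

So $\sqrt n(\Omega^{(h)}_{ab}-\Omega_{ab})/\sigma_{ab}\to h$.

When all $(R_i,Z_i)$ are observed, the log likelihood ratio of $P_h$ to $P_0$ is

$$t\sum_iZ_i^\top QZ_i+\frac n2\log\det(\mathbf I-2tQ\Sigma)=hV_n-\frac{h^2}2+o(1),$$

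where $V_n\Rightarrow N(0,1)$ under $P_0$. The experiments are thus locally asymptotically normal with unit information, and the normalized parameter converges to $h$. The local asymptotic minimax theorem [van der Vaart and Wellner, 1996, Theorem 3.11.5] states that, in this situation, the limiting maximal risk of any estimator under a symmetric bowl-shaped loss is at least the expected loss of an $N(0,1)$ variable. The loss $\mathbb 1\{|x|>z\}$ gives part 2. $\square$
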